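\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\cL{\mathcal L}
\newcommand\cI{\mathcal I}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newcommand\av[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Anharmonic chain with periodic forcing]{Anharmonic Chain with Periodic Forcing: Unbounded Potentials, Stability and Resonance}
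\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a pinned chain of $2N+1$ anharmonic oscillators, driven periodically at the centre and damped at the ends. Garrido, Komorowski, Lebowitz and Olla constructed its periodic state by a series that converges uniformly in $N$, assuming bounded second derivatives of the potentials and non-resonant forcing. We remove the first assumption, so that FPUT potentials are allowed. We also find the optimal radius in their class of potentials and prove exponential localization in the whole range of convergence. For weak anharmonicity the state is asymptotically stable for every $N$, provided no multiple of half the forcing frequency lies in the phonon band. Otherwise it can be unstable, which disproves the global stability asserted in their work. Finally we treat resonant forcing with one harmonic inside the band. Under a twist condition, and in a range of anharmonicity independent of $N$, uniformly bounded periodic states exist and transport energy ballistically. For even interactions their number grows at least linearly in $N$.
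\end{abstract}

\keywords{anharmonic chain, periodic force, perturbation series, parametric resonance, invariant curves}

\maketitle

\section{Introduction}

Whether a weak nonlinearity makes a large system share its energy among its modes has been debated since the experiment of Fermi, Pasta, Ulam and Tsingou (FPUT) \cite{fpu}. The question takes a concrete form for a chain that is driven at one site and damped at its ends: does the injected energy stay near the source, or does it cross the chain? For a harmonic chain the answer depends on the position of the driving frequency $\om$ and its multiples relative to the phonon band $\cI$, see \cite{G24}. For an anharmonic chain the difficulty is to find a range of the anharmonicity $\nu$ that does not shrink as the length $N$ grows.

Garrido, Komorowski, Lebowitz and Olla \cite{G} obtained such a range under two assumptions: the potentials have bounded second derivatives, and no multiple of $\om$ lies in $\cI$. They list the removal of either assumption as an open problem. They also consider it unlikely that a convergent series can produce a stable periodic state when the potentials grow faster than quadratically.

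In this article we address both problems. For non-resonant forcing we show that the series of \cite{G} converges uniformly in $N$ for \emph{all} $C^2$ potentials, and that its sum is exponentially localized. For bounded second derivatives the radius we obtain is optimal. If no multiple of $\om/2$ lies in $\cI$, the periodic state is locally asymptotically stable for all $N$ and all friction coefficients. This extra condition cannot be dropped. Without it we construct states that are unstable for arbitrarily small $\nu$ and all large $N$, so the global stability theorem of \cite{G} is false as stated.

For resonant forcing the series still converges when $|\nu|N$ is small. Our main result in this case goes beyond that scale. If exactly one harmonic lies inside $\cI$ and a twist condition holds, then for small $\nu$ and \emph{every} $N$ there are periodic states of uniformly bounded amplitude. The work done on each of them is bounded below independently of $N$. For even interactions there are at least $c|\nu|N$ such states, so uniqueness ends exactly on the scale $|\nu|\asymp1/N$. For the quartic chain with unit pinning and a sinusoidal force, this covers every frequency inside the band except one.

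We do not treat harmonics at the edges of the band. With two or more resonant harmonics we reach only $|\nu|\le c/N$. The stability of the resonant states also remains open.

Simulations of driven anharmonic chains show transmission outside the band \cite{GL,DIOS}, as well as nonlinear waves and multiple attractors \cite{PBS,KMKD}. The closest rigorous work on resonant driving that we know is \cite{DKV}. It constructs periodic solutions of a semi-infinite unpinned lattice, in which there is no reflected wave. The link between area-preserving maps and multistable transmission appears in \cite{DLS}, for the discrete nonlinear Schr\"odinger equation. Our non-resonant construction is elementary and is in the spirit of \cite{Dolph,MA}. The stability proof adapts the idea of the Krein signature \cite{YS} to boundary friction, and the instability is an instance of Fermi's golden rule. In the resonant case we combine discrete spatial dynamics, as developed by James \cite{James}, with Moser's twist theorem \cite{Moser} and degree theory.

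\section{Microscopic dynamics}

Let $N\ge1$ and $\Z_N=\{-N,\dots,N\}$. For $f=(f_x)_{x\in\Z_N}$ put $(Df)_x=f_x-f_{x-1}$, $-N<x\le N$. Then $-D^*D$ is the Neumann Laplacian and $0\le D^*D\le4$. The displacements $q=(q_x)$ obey
\begin{equation}\label{eq}
\cL q+\nu W(q)=\cF(t)\,\delta_0,
\end{equation}
where
\[
\cL=\partial_t^2+\ga E\,\partial_t+\om_0^2+D^*D,\qquad W(q)=V'(q)+D^*U'(Dq).
\]
Here $E$ is multiplication by $\delta_{-N}+\delta_N$, and $\ga,\om_0>0$. The force $\cF$ is real and continuous, with period $\theta=2\pi/\om$. The word \emph{periodic} always refers to this period.

The pinning potential $V$ and the interaction potential $U$ belong to $C^2(\R)$ and satisfy $V'(0)=U'(0)=0$. No growth condition is imposed. This is the model of \cite{G}: a linear term in $U$ cancels in the equation used there, and $V'(0)=0$ is needed for any solution to decay in $x$. Theorem numbers from \cite{G} refer to its arXiv version.

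The phonon band is $\cI=[\om_0,\om_u]$, where $\om_u=\sqrt{\om_0^2+4}$. The forcing is called \emph{non-resonant} if
\begin{equation}\label{A}
m\om\notin\cI\quad\text{for all }m\in\Z .
\end{equation}

\section{Main Results}

\subsection{Definition of norms}

We write $\av f$ for the average over a period and $\tilde f(m)=\av{e^{-im\om t}f}$ for the time harmonics. The Euclidean norm is $\|\cdot\|$, and the scalar product $(\cdot,\cdot)$ is antilinear in its first argument. For periodic $f=(f_x(t))$ let
\[
\tn f_s^2=\sum_m(1+m^2)^s\|\tilde f(m)\|^2,\quad
\|f\|_\infty=\sup_{x,t}|f_x(t)|,\quad
[f]=\max_x\|f_x\|_{H^1},
\]
where $H^s$ is the Sobolev space of scalar periodic functions. Constants never depend on $N$.

Multiplying \eqref{eq} by $\dot q$ shows that the work done on a periodic solution per unit time is
\begin{equation}\label{work}
\cW_N:=\av{\cF\dot q_0}=\ga\av{\dot q_{-N}^2+\dot q_N^2}.
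\end{equation}

\subsection{The perturbative series for arbitrary potentials}

As in \cite{G}, set $Q^{(-1)}=0$ and define periodic functions recursively by
\begin{equation}\label{scheme}
\cL Q^{(\ell)}=\cF\delta_0-\nu W(Q^{(\ell-1)}),\qquad
\nu^\ell q^{(\ell)}=Q^{(\ell)}-Q^{(\ell-1)},\qquad \ell\ge0 .
\end{equation}
For $a,b\ge0$ let
\begin{equation}\label{nustar}
\nu_*(a,b)=\inf_{m\in\Z,\ s\in[0,4]}\frac{|\om_0^2+s-(m\om)^2|}{a+bs}.
\end{equation}
For $0<R\le\infty$ let
\[
a_R=\sup_{|q|\le R}|V''(q)|,\qquad b_R=\sup_{|r|\le2R}|U''(r)|,\qquad \nu_R=\nu_*(a_R,b_R).
\]

\begin{theorem}\label{T1}
Assume \eqref{A}. There is a constant $K=K(\om,\om_0)$ with the following property. Suppose that $K\|\cF\|_{L^2}<R\le\infty$, that $a_R$ and $b_R$ are finite, and that
\begin{equation}\label{range}
|\nu|<\big(1-K\|\cF\|_{L^2}/R\big)\,\nu_R .
\end{equation}
Then the following hold for all $N$ and $\ga$.
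\begin{enumerate}
\item[(i)] We have
\[
\tn{\nu^\ell q^{(\ell)}}_2+\|\nu^\ell q^{(\ell)}\|_\infty\le K\|\cF\|_{L^2}\,(|\nu|/\nu_R)^\ell,\qquad\ell\ge0 .
\]
The sum $q_{\rm p}=\sum_\ell\nu^\ell q^{(\ell)}$ is the only periodic solution of \eqref{eq} with $\|q\|_\infty\le R$.
\item[(ii)] There are $C,\kappa>0$, depending only on $\om$, $\om_0$ and $|\nu|/\nu_R$, such that
\[
|q_{{\rm p},x}(t)|+|\dot q_{{\rm p},x}(t)|\le C\|\cF\|_{L^2}\,e^{-\kappa|x|}.
\]
In particular $\cW_N$ is exponentially small in $N$.
\item[(iii)] Suppose that $V$ and $U$ are holomorphic near the discs $|q|\le R$ and $|r|\le2R$, and take the suprema $a_R,b_R$ over these discs. Then $q_{\rm p}$ is holomorphic in the complex disc \eqref{range}. It is thus the sum of a power series whose coefficients do not depend on $\nu$.
\end{enumerate}
\end{theorem}

The choice $R=2K\|\cF\|_{L^2}$ gives a non-empty range for every pair of potentials. For quartic potentials it reads $|\nu|\,\|\cF\|_{L^2}^2<c$. For bounded second derivatives the choice $R=\infty$ gives $|\nu|<\nu_*(\|V''\|_\infty,\|U''\|_\infty)$, and this is optimal.

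\begin{proposition}\label{Popt}
Assume \eqref{A}. Let $V=aq^2/2$ and $U=br^2/2$ with $(a,b)\ne(0,0)$, and let $\nu'>\nu_*(a,b)$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] For some force $\cos m\om t$ with $m\neq0$, no bound $\tn{q^{(\ell)}}_0\le C(\nu')^{-\ell}$ holds uniformly in $\ell$ and $N$.
\item[(b)] Periodic solutions are not unique for some $N$ and some $|\nu|<\nu'$.
\end{enumerate}
\end{proposition}

The radius stated in \cite[Theorem 3.2]{G} is $\delta_*/(a+3b)$, where $\delta_*$ is the infimum of the numerator in \eqref{nustar}. Localization is obtained there only in a smaller range. We always have $\nu_*\ge\delta_*/(a+4b)$, and $\nu_*$ can be much larger when the nearest harmonic lies below the band. When it lies above the band equality holds, so the factor $3$ in \cite{G} has to be replaced by $4$.

\subsection{Stability of the periodic solution}

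\begin{theorem}\label{T2}
Suppose that
\begin{equation}\label{B}
m\om\notin[2\om_0,2\om_u]\quad\text{for all }m\in\Z ,
\end{equation}
which implies \eqref{A}. For any $C^2$ potentials there is $\nu_1>0$, independent of $N$ and $\ga$, such that for $|\nu|<\nu_1$ all Floquet multipliers of $q_{\rm p}$ lie in the open unit disc. Hence $q_{\rm p}$ attracts all nearby solutions exponentially fast.
\end{theorem}

The rate and the size of the basin may depend on $N$ and $\ga$. Condition \eqref{B} is sharp, apart from three exceptional values of $m\om$.

\begin{theorem}\label{T3}
Assume \eqref{A}, and suppose that $n\om\in(2\om_0,2\om_u)\setminus\{\om_0+\om_u\}$ for some integer $n$. Let $U=0$. There are a force $F\cos\om t$ and a smooth $V$, with $V''$ compactly supported, for which the following holds. For every sufficiently small $\nu>0$ there is $N_0$ such that, for all $N\ge N_0$ and all $\ga>0$, the unique periodic solution has a Floquet multiplier outside the closed unit disc. The initial data attracted to it form a set of Lebesgue measure zero.
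\end{theorem}

An example is $\om_0=1$, $\om=3$. This contradicts \cite[Theorem 3.4]{G}. The argument given there breaks down at its Lemma 8.8, where a positive quantity that does not depend on $s$ is claimed to vanish as $s\to-\infty$.

\subsection{Resonant forcing}

In this subsection $\ga>0$ is fixed, and constants may depend on it.

\begin{proposition}\label{Pres}
Suppose that no multiple of $\om$ is an endpoint of $\cI$. For every sufficiently large $R<\infty$ there is $c>0$ such that, if $|\nu|N\le c$, the scheme \eqref{scheme} converges geometrically in $\|\cdot\|_\infty$. Its limit is the only periodic solution with $\|q\|_\infty\le R$.
\end{proposition}

To go further we make three assumptions.

\smallskip
\noindent(R1) \emph{Exactly one integer $n\ge1$ satisfies $\Om:=n\om\in\cI$. Moreover $\tilde\cF(n)\ne0$, and $\Om^2=\om_0^2+2-2\cos k$ with $0<k<\pi$.}

\smallskip
\noindent(R2) \emph{The potentials are real analytic, and $lk\notin\pi\Z$ for all integers $l\ge1$. For polynomial potentials this is required only for $2l\le\max(\deg V,\deg U)$.}

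\smallskip
\noindent(R3) \emph{For no $j\ge0$ is the function $s\mapsto h(s+j,s)$, $s>0$, affine. Here $V_k(q)=V(q)+U(2q\sin(k/2))$ and}
\[
h(I_1,I_2)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}V_k\big(2\sqrt{I_1}\cos\alpha+2\sqrt{I_2}\cos\beta\big)\,d\alpha\,d\beta .
\]

The twist condition (R3) holds if the even part of $V_k$ is a polynomial of degree at least four, since $h(s+j,s)$ is then a polynomial of degree at least two. It also holds if $V_k(q)\to+\infty$ with $V_k(q)=o(q^2)$, or if $V_k$ tends at infinity to a finite value that it stays below. In these two cases $h(s+j,s)$ behaves in the same way, with $s$ in place of $q^2$.

Define
\begin{equation}\label{refl}
\mathfrak r=\frac{1-e^{-ik}-i\ga\Om}{e^{ik}-1+i\ga\Om},\qquad \varrho=|\mathfrak r|\in(0,1),\qquad
\cW_*=\frac{\Om\,|\tilde\cF(n)|^2}{\sin k}.
\end{equation}
The number $\mathfrak r$ is the reflection coefficient of a damped end.

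\begin{theorem}\label{T4}
Assume {\rm(R1)--(R3)}. There are $R_0,C,c>0$ such that for all $R\ge R_0$ and $\eps>0$ there is $\nu_2>0$ for which the following hold whenever $|\nu|<\nu_2$, for every $N\ge1$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has a periodic solution with $[q]\le R_0$.
\item[(ii)] Every periodic solution with $[q]\le R$ satisfies $[q]\le R_0$, $\tn q_0^2\ge cN$, and
\begin{equation}\label{ballistic}
\frac{1-\varrho}{1+\varrho}\,\cW_*-\eps\ \le\ \cW_N\ \le\ \frac{1+\varrho}{1-\varrho}\,\cW_*+\eps+Ce^{-cN}.
\end{equation}
\item[(iii)] If $U$ is even, there are at least $c|\nu|N$ periodic solutions with $[q]\le R_0$.
\end{enumerate}
\end{theorem}

For $\nu=0$ the formulas of Section \ref{Sres} give
\[
\cW_N=\cW_*(1-\varrho^2)\,|1-\mathfrak re^{-2ikN}|^{-2}+O(e^{-cN}).
\]
So the two constants in \eqref{ballistic} cannot be improved when $k/\pi$ is irrational.

\subsection{The case of odd harmonic modes}

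Suppose that $V$ and $U$ are even and that $\cF$ has only odd harmonics. Then $W$ preserves the space of functions with $f(t+\theta/2)=-f(t)$, and our proofs can be carried out in that space. Theorems \ref{T1} and \ref{T4} therefore hold for such solutions, with only odd multiples of $\om$ counted in \eqref{A}, \eqref{nustar} and (R1).

The equation linearized at $q_{\rm p}$ then has period $\theta/2$. Applying Proposition \ref{Pfloq} below with $2\om$ in place of $\om$ shows that Theorem \ref{T2} holds under \eqref{A} alone.

For example, take $\om_0=1$, $\cF=F\cos\om t$ with $F\ne0$, and either $U=r^4/4$, $V=0$ or $V=q^4/4$, $U=0$. For small $\nu$, every non-resonant $\om$ gives a stable localized state. Every $\om\in(1,\sqrt5)\setminus\{\sqrt3\}$ gives ballistic transport. Both statements are uniform in $N$.

\section{Proof of the convergence of the perturbative series}

\subsection{Time harmonics}

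The operator $\cL$ acts on the $m$-th harmonic as the matrix $L_N(m\om)$, where
\[
L_N(\la)=\om_0^2-\la^2+D^*D+i\ga\la E .
\]
We write $\cL_\infty$ and $L_\infty(\la)$ for the corresponding operators on $\Z$, without friction. For real $\la$ let $d(\la)$ be the distance from $\la^2$ to $[\om_0^2,\om_u^2]$. Under \eqref{A} we have $d(m\om)\ge c(1+m^2)$, so Lemma \ref{LA} gives
\begin{equation}\label{Linv}
\tn{\cL^{-1}f}_2\le C\tn f_0,\qquad C=C(\om,\om_0).
\end{equation}

Fix $a,b\ge0$. Call a periodic matrix function \emph{admissible} if it has the form $M(t)=\alpha(t)+D^*\beta(t)D$, where $\alpha$ and $\beta$ are diagonal, possibly complex, with entries bounded by $a$ and $b$ respectively.

\begin{lemma}\label{Lprod}
Assume \eqref{A}. There is $K_0=K_0(\om,\om_0)$ such that for all $\ell\ge0$ and all admissible $M_1,\dots,M_\ell$,
\[
\tn{\cL^{-1}M_\ell\cdots\cL^{-1}M_1\cL^{-1}f}_2\le K_0\,\nu_*(a,b)^{-\ell}\,\tn f_0 .
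\]
\end{lemma}

\begin{proof}
Consider the seminorm $|f|_*^2=\av{a\|f\|^2+b\|Df\|^2}$. The Cauchy--Schwarz inequality gives $|\av{(u,Mf)}|\le|u|_*|f|_*$. Also $|f|_*\le\sqrt{a+4b}\,\tn f_0$, and hence $\tn{Mf}_0\le\sqrt{a+4b}\,|f|_*$.

Let $\Sigma$ multiply the $m$-th harmonic by $1$ if $|m|\om<\om_0$, and by $-1$ otherwise. The friction term does not contribute to $\Re\av{(\Sigma u,\cL u)}$. The spectral theorem for $D^*D$ and \eqref{nustar} therefore give
\[
\Re\av{(\Sigma u,\cL u)}\ge\nu_*|u|_*^2 .
\]
Taking $u=\cL^{-1}Mf$ and using $|\Sigma u|_*=|u|_*$, we get $|\cL^{-1}Mf|_*\le|f|_*/\nu_*$.

For $\ell\ge1$, apply this to the factors $\cL^{-1}M_i$ with $i<\ell$, and apply \eqref{Linv} to the two outer factors $\cL^{-1}$. The resulting bound is $C(a+4b)\nu_*^{1-\ell}\tn f_0$. Finally $(a+4b)\nu_*\le\om_u^2$, by taking $m=0$ and $s=4$ in \eqref{nustar}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

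Take $a=a_R$ and $b=b_R$. If $\|f\|_\infty,\|g\|_\infty\le R$, then $W(f)-W(g)=M(f-g)$ with an admissible $M$. Since $\|f\|_\infty\le C\tn f_2$, we can choose $K$ so that Lemma \ref{Lprod} holds with $K$ in place of $K_0$ for the norm $\tn\cdot_2+\|\cdot\|_\infty$.

Suppose that $\|Q^{(i)}\|_\infty\le R$ for all $i<\ell$. Since $W(0)=0$, the scheme gives
\[
Q^{(\ell)}-Q^{(\ell-1)}=(-\nu)^\ell\,\cL^{-1}M_\ell\cdots\cL^{-1}M_1\cL^{-1}\cF\delta_0
\]
with admissible $M_i$. This proves the estimate in (i) for $\ell$. Summing the estimates and using \eqref{range}, we get
\[
\|Q^{(\ell)}\|_\infty\le \frac{K\|\cF\|_{L^2}}{1-|\nu|/\nu_R}<R ,
\]
so the induction continues. The limit $q_{\rm p}$ solves \eqref{eq}.

For admissible $M$, Lemma \ref{Lprod} and the Neumann series show that $\cL+\nu M$ is invertible, with
\begin{equation}\label{inv}
\tn{(\cL+\nu M)^{-1}f}_2\le K_0(1-|\nu|/\nu_R)^{-1}\tn f_0 .
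\end{equation}
The difference of two solutions bounded by $R$ lies in the kernel of such an operator. This proves uniqueness.

For (ii), write $W(q_{\rm p})=Mq_{\rm p}$ with $M=\alpha+D^*\beta D$ admissible, and let $e_x=e^{\kappa|x|}$ with $\kappa\le1$. Then
\[
(\cL+\nu M)(eq_{\rm p})=\cF\delta_0+\big[D^*(1+\nu\beta)D,\,e\big]q_{\rm p}.
\]
Since $|\nu|b\le\om_u^2/4$, the commutator term has norm at most $C\kappa\tn{eq_{\rm p}}_0$. For small $\kappa$, \eqref{inv} gives $\tn{eq_{\rm p}}_2\le C\|\cF\|_{L^2}$. Sobolev embedding and \eqref{work} yield (ii).

In case (iii) the proof of (i) applies to complex $\nu$ and complex-valued functions. The functions $Q^{(\ell)}$ are holomorphic in $\nu$ and converge locally uniformly in the disc \eqref{range}. \qed

\subsection{Proof of Proposition \ref{Popt}}

Now $W=a+bD^*D$. Let the infimum in \eqref{nustar} be attained at $m$.

Suppose that $m\ne0$, and take $\cF=\cos m\om t$. Then
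\[
\tilde q^{(\ell)}(m)=\tfrac12\big(-L_N(m\om)^{-1}W\big)^\ell L_N(m\om)^{-1}\delta_0 .
\]
By the exponential decay in Lemma \ref{LA}, for fixed $\ell$,
\[
\lim_{N\to\infty}\|\tilde q^{(\ell)}(m)\|^2=\frac1{4\pi}\int_0^\pi\frac{(a+bs)^{2\ell}\,dk}{|\om_0^2+s-(m\om)^2|^{2\ell+2}},\qquad s=2-2\cos k .
\]
The $2\ell$-th root of the right side tends to $1/\nu_*$ as $\ell\to\infty$. This gives (a).

Suppose that $m=0$. For every eigenvalue $s$ of $D^*D$ with $a+bs>0$, the unforced equation with $\nu=-(\om_0^2+s)/(a+bs)$ has a non-zero static solution. These eigenvalues become dense in $[0,4]$ as $N\to\infty$. This gives (b). \qed

\section{Stability and instability of the periodic solution}

The equation linearized at $q_{\rm p}$ is
\begin{equation}\label{lin}
\cL u+M(t)u=0,\qquad M=\nu V''(q_{\rm p})+\nu D^*U''(Dq_{\rm p})D .
\end{equation}
The number $e^{i\mu\theta}$ is a Floquet multiplier exactly when \eqref{lin} has a non-zero solution
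\begin{equation}\label{floq}
u(t)=\sum_m u^me^{i\la_mt},\qquad\la_m=\mu+m\om .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1}, the entries of $M$ are $O(\nu)$ uniformly in $N$ and $\ga$. So it suffices to prove the following.

\begin{proposition}\label{Pfloq}
Assume \eqref{B}. There is $\eps_0=\eps_0(\om,\om_0)>0$ with the following property. Let $M(t)$ be continuous, periodic, real, symmetric and tridiagonal, with entries bounded by $\eps_0$. Then, for all $N$ and all $\ga>0$, the multipliers of $\cL u+Mu=0$ lie in the open unit disc.
\end{proposition}

\begin{proof}
For $M=0$ this follows from Lemma \ref{LA}. The multipliers are continuous along the path $sM$, $0\le s\le1$. It is therefore enough to show that a solution \eqref{floq} with real $\mu$ vanishes. Write $Mu=f=\sum f^me^{i\la_mt}$, so that $L_N(\la_m)u^m=-f^m$. Constants below depend only on $\om$ and $\om_0$.

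By \eqref{B} we have $2(\om_u-\om_0)<\om$. So no two points of $\cI\cup-\cI$ differ by a non-zero multiple of $\om$, and none of them is a multiple of $\om$. Hence there is $d_0>0$ such that, for every real $\mu$, at most one $m$ has $d(\la_m)<d_0$, and if one does, then $|\la_m|\ge c$ for all $m$.

Let $\eta=\eta_0(d_0)$ be given by Lemma \ref{LA}. Choose $d_1\in(0,d_0)$ so small that
\begin{equation}\label{transfer}
\left\|\begin{pmatrix}\tau&-1\\1&0\end{pmatrix}^{l}\right\|\le Ce^{\eta l/2}\qquad\text{for real }|\tau|\le2+d_1\text{ and }l\ge0 .
\end{equation}
If $d(\la_m)\ge d_1$ for all $m$, then $\av{\|u\|^2}\le C\eps_0^2\av{\|u\|^2}$, and $u=0$ for small $\eps_0$. Otherwise, after relabelling and complex conjugation, we may assume that $\mu\ge c$ and $d(\mu)<d_1$, while $d(\la_m)\ge d_0$ for $m\neq0$.

Introduce the weight $e_x=e^{-\eta(N-|x|)}$ and put
\[
\beta_m^2=|u^m_{-N}|^2+|u^m_N|^2,\qquad \mathsf f^2=\av{\|ef\|^2}=\sum_m\|ef^m\|^2 .
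\]
For $m\ne0$, Lemma \ref{LA} gives
\begin{equation}\label{fast}
(1+\la_m^2)\|eu^m\|\le C\|ef^m\| .
\end{equation}
Inserting this in the equations at $x=\pm N$ gives $\ga|\la_m|\beta_m\le C\|ef^m\|$. Together these bounds imply $(1+\ga)|\la_m|\beta_m\le C\|ef^m\|$ for $m\neq0$.

Since $M$ is real and symmetric, the imaginary part of $\av{(u,\cL u+Mu)}=0$ reads $\ga\sum_m\la_m\beta_m^2=0$. Therefore
\begin{equation}\label{beta0}
\mu\beta_0^2\le\sum_{m\ne0}|\la_m|\beta_m^2\le C(1+\ga)^{-2}\,\mathsf f^2 .
\end{equation}

It remains to estimate $u^0$. Put $u^0_{\pm(N+1)}=(1-i\ga\mu)u^0_{\pm N}$ and $\tau=2+\om_0^2-\mu^2$. Then $u^0_{x-1}+u^0_{x+1}=\tau u^0_x+f^0_x$ for all $x\in\Z_N$. Solving this recursion from the right end and using \eqref{transfer}, we get for $0\le x\le N$
\[
e_x|u^0_x|\le Ce^{-\eta(N-x)/2}(1+\ga)\beta_0+C\sum_{y=x+1}^Ne^{-\eta(y-x)/2}e_y|f^0_y| .
\]
The left half is treated in the same way. Young's inequality and \eqref{beta0} give $\|eu^0\|\le C\mathsf f$. Together with \eqref{fast} this yields
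\[
\av{\|eu\|^2}\le C\,\mathsf f^2\le C\eps_0^2\av{\|eu\|^2}.
\]
Hence $u=0$ when $\eps_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The idea is to create a bound state at one edge of the band. The drive then feeds it, while emitting phonons of the complementary frequency.

Put $(\om_e,\varsigma)=(\om_0,1)$ if $n\om<\om_0+\om_u$, and $(\om_e,\varsigma)=(\om_u,-1)$ otherwise. Then $\om_e-n\om\in(-\om_u,-\om_0)$. By \eqref{A} the band is shorter than $\om$, so $\om_e+m\om\notin\pm\cI$ for $m\ne0,-n$.

Let $g_N(\la)=L_N(\la)^{-1}(0,0)$ and $g=g_\infty$. For $\Im\la<0$, and for real $\la\notin\pm\cI$,
\[
g(\la)=\frac1\pi\int_0^\pi\frac{dk}{\om_0^2+2-2\cos k-\la^2},\qquad g(\la)^{-2}=(\om_0^2-\la^2)(\om_u^2-\la^2).
\]
Thus $\Im g(\la)$ has the sign of $\Im\la^2$. The function $g$ continues holomorphically from the lower half-plane across the real axis, except at the four band edges. This continuation is real at $\om_e+m\om$ for $m\ne0,-n$, and $\Im g(\om_e-n\om)>0$.

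\emph{Step 1: the potential.} We have $L_\infty(\om)^{-1}(x,0)=g(\om)\xi^{|x|}$ with real $|\xi|<1$. Take $F=1/g(\om)$. Choose $\eps>0$ with $n\eps<\pi/2$ and $\cos\eps>|\xi|$. Let $\chi\ge0$ be smooth, supported in $(\cos\eps,2)$, with $\chi(1)>0$. Define $V$ by $V''=-\varsigma\chi$ and $V(0)=V'(0)=0$.

By Theorem \ref{T1} with $R=\infty$ and Lemma \ref{LA}, the periodic solution is unique for small $\nu$, and
\[
q_{{\rm p},x}(t)=\xi^{|x|}\cos\om t+O(\nu+e^{-cN})
\]
uniformly in $x$, $t$ and $\ga$. For small $\nu$ and large $N$, the matrix $M(t)$ in \eqref{lin} therefore has only one non-zero entry. It sits at the origin and equals $\nu w_N(t)$, where $w_N=V''(q_{{\rm p},0})$. The function $w^0=V''(\cos\om t)$ satisfies
\begin{equation}\label{w0}
\varsigma\,\tilde w^0(0)<0,\qquad\tilde w^0(n)\ne0 .
\end{equation}

Fix a small $\nu>0$ and any sequence of pairs $(N,\ga)$ with $N\to\infty$. It suffices to prove instability along a subsequence. The functions $w_N$ are equicontinuous, so we may assume that $w_N\to w$ uniformly, where $w=w^0+O(\nu)$ is real.

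\emph{Step 2: a scalar equation.} Let $\Im\mu<0$ and $\zeta_m=u^m_0$. For solutions \eqref{floq}, equation \eqref{lin} is equivalent to
\[
\zeta_m=-\nu g_N(\la_m)\,(\tilde w_N*\zeta)_m,\qquad m\in\Z .
\]
On $\ell^2(\Z\setminus\{0\})$ let $G_N={\rm diag}(g_N(\la_m))$, let $b_N=(\tilde w_N(m))_{m\ne0}$, and let $T_N$ be the compression of convolution with $\tilde w_N$. Set $\zeta_0=1$ and eliminate the other $\zeta_m$. We find that $e^{i\mu\theta}$ is a multiplier whenever
\begin{equation}\label{scalar}
\frac1{g_N(\mu)}+\nu\tilde w_N(0)-\nu^2\big(b_N,(1+\nu G_NT_N)^{-1}G_Nb_N\big)=0 .
\end{equation}
The functions $g(\mu+m\om)$, $m\ne0$, are holomorphic and uniformly bounded in a fixed disc around $\om_e$. By Lemma \ref{LA}, on each compact subset of the lower half of this disc, $g_N(\la_m)\to g(\la_m)$ uniformly in $\mu$ and $m$. So for large $N$ the left side of \eqref{scalar} is holomorphic on such a set. It converges uniformly there to the same expression formed with $g$ and $w$. By Hurwitz's theorem it is enough to find an isolated zero of this limit with $\Im\mu<0$.

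\emph{Step 3: the zero.} The relation $y^2=(\om_0^2-\mu^2)(\om_u^2-\mu^2)$ defines, near $y=0$, a holomorphic function
\[
\mu(y)=\om_e-\varsigma y^2/(8\om_e)+O(y^4).
\]
It is a series in $y^2$ with real coefficients. If $y$ is small, $\Im y>0$ and $\varsigma\Re y>0$, then $\Im\mu(y)<0$. In that case $1/g(\mu(y))$ has positive imaginary part, and so it equals $y$ rather than $-y$.

In this sector the limiting equation reads $y+\nu\tilde w(0)-\nu^2S(y)=0$. Here $S$ is holomorphic in a fixed disc around $0$, and
\[
S(y)=S_0+O(|y|+\nu),\qquad S_0=\sum_{m\ne0}|\tilde w^0(m)|^2g(\om_e+m\om).
\]
By \eqref{w0}, $\Im S_0=|\tilde w^0(n)|^2\Im g(\om_e-n\om)>0$. Rouch\'e's theorem gives a simple root
\[
y_*=-\nu\tilde w(0)+\nu^2S_0+O(\nu^3).
\]
Since $\tilde w(0)=\tilde w^0(0)+O(\nu)$ is real, we have $\Im y_*>0$ and $\varsigma\Re y_*>0$ for small $\nu$. Thus $\mu(y_*)$ is the required zero.

Finally, the period map of \eqref{eq} is a smooth diffeomorphism, and its fixed point has an eigenvalue of modulus greater than one. By the centre-stable manifold theorem \cite[Theorem III.7]{Shub}, all points whose forward orbit stays near the fixed point lie in a $C^1$ submanifold of positive codimension. The basin of attraction is contained in the countable union of the preimages of this submanifold, so it has measure zero. \qed

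\section{Resonant forcing}\label{Sres}

\subsection{Wave amplitudes and proof of Proposition \ref{Pres}}

Let $\Om^2=\om_0^2+2-2\cos k$ with $\Om>0$ and $0<k<\pi$. Suppose that $L_N(\Om)\psi=f$, and put $\psi_{\pm(N+1)}=(1-i\ga\Om)\psi_{\pm N}$. Then
\[
2\cos k\,\psi_x-\psi_{x+1}-\psi_{x-1}=f_x,\qquad x\in\Z_N .
\]
Define the amplitudes $A_x$ and $B_x$ of the right- and left-moving waves by
\[
\psi_x=A_x+B_x,\qquad\psi_{x+1}=e^{-ik}A_x+e^{ik}B_x .
\]
The equation and the two boundary relations become
\begin{gather}
A_x=e^{-ik}A_{x-1}+\frac{f_x}{2i\sin k},\qquad B_x=e^{ik}B_{x-1}-\frac{f_x}{2i\sin k},\label{rec}\\
B_N=\mathfrak rA_N,\qquad e^{-ik}A_{-N-1}=\mathfrak r\,e^{ik}B_{-N-1},\label{bc}
\end{gather}
with $\mathfrak r$ as in \eqref{refl}. Since $\varrho<1$, it follows that
\[
|A_x|,\ |B_x|\le\frac{\sum_y|f_y|}{2(1-\varrho)\sin k}.
\]
So the entries of $L_N(\Om)^{-1}$ are bounded uniformly in $N$.

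Apply this to the finitely many resonant harmonics, and Lemma \ref{LA} to the others. We obtain $\|\cL^{-1}f\|_\infty\le CN\|f\|_\infty$ and $\|Q^{(0)}\|_\infty\le C_0$. Let $R\ge2C_0$. On the ball $\|q\|_\infty\le R$ the map $W$ has Lipschitz constant at most $a_R+4b_R$. If $|\nu|N$ is small, the map $q\mapsto Q^{(0)}-\nu\cL^{-1}W(q)$ sends this ball into itself and is a contraction. This proves Proposition \ref{Pres}. \qed

\subsection{Spatial dynamics}

From now on we assume (R1)--(R3). The amplitudes $(A_x,B_x)$ of a periodic function $q$ are those of $\psi=\tilde q(n)$. Let $\Pi$ be the projection on the harmonics $\pm n$, and let $\Pi^\perp=1-\Pi$. By Lemma \ref{LA} there is $\eta_0>0$ such that, for all $N\le\infty$,
\begin{equation}\label{kernel}
\|(\cL^{-1}\Pi^\perp)(x,y)\|_{H^{-1}\to H^1}\le Ce^{-\eta_0|x-y|}.
\end{equation}
For $z=(A,B)\in\C^2$ the corresponding free wave is
\[
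v^0_x(z)=2\Re\big[(Ae^{-ikx}+Be^{ikx})e^{i\Om t}\big].
\]

Fix $R$, and choose $R'$ so that $[q]\le R$ implies $|(A_x,B_x)|\le R'$. Choose $R''>2R$ such that $2\|v^0_x(z)\|_{H^1}+1<R''$ for all $x$ and all $|z|\le R'+3$. Let $\chi$ be smooth, compactly supported, and equal to $1$ on $[0,(R'')^2]$. On the real space $H^1$ put
\[
\mathcal V(f)=\chi(\|f\|_{H^1}^2)V'(f),\qquad\mathcal U(f)=\chi(\|f\|_{H^1}^2)U'(f).
\]
These maps from $H^1$ to $H^1$ are smooth, are bounded together with each of their derivatives, and commute with time shifts. We consider the truncated equation on $\Z$,
\begin{equation}\label{cut}
\cL_\infty v+\nu\cN(v)=0,\qquad\cN_x(v)=\mathcal V(v_x)+\mathcal U(v_x-v_{x-1})-\mathcal U(v_{x+1}-v_x).
\end{equation}

Let $\ell$ be the order of smoothness in the twist theorem quoted below, and fix $0<\eta<\eta_0/(\ell+3)$. Let $X_\eta$ be the space of sequences with finite norm $\sup_xe^{-\eta|x|}\|v_x\|_{H^1}$. The next lemma is a centre manifold construction of the kind used in \cite{James,VvG}.

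\begin{lemma}\label{Lcm}
For small $|\nu|$ and every $z\in\C^2$, equation \eqref{cut} has exactly one solution $v(z)\in X_\eta$ with $(A_0,B_0)=z$. It satisfies $\sup_x\|\Pi^\perp v_x\|_{H^1}\le C|\nu|$. For each fixed $x$, $v_x-v^0_x=O(\nu)$ in $C^{\ell+1}(\C^2;H^1)$.
\end{lemma}

\begin{proof}
Let $0<\eta'<\eta_0$ and $f\in X_{\eta'}$. The equation $\cL_\infty u=f$ has exactly one solution $u=\mathcal Kf\in X_{\eta'}$ with $A_0=B_0=0$. Its part $\Pi^\perp u$ is given by the kernel \eqref{kernel}, and $\Pi u$ is given by the recursion \eqref{rec}. These formulas show that $\mathcal K$ is bounded on $X_{\eta'}$.

We thus have to solve $v=v^0(z)-\nu\mathcal K\cN(v)$. For small $|\nu|$ this is a contraction on $X_\eta$. The bound on $\Pi^\perp v$ follows from \eqref{kernel}, because $\cN$ is bounded.

Let $v^{(i)}$ be the Picard iterates starting from $v^0$. By the chain rule, the $j$-th derivative of $\cN(v^{(i)})$ in $z$ equals $\cN'(v^{(i)})\partial_z^jv^{(i)}$ plus bounded multilinear expressions in lower derivatives, of total order $j$. For $1\le j\le\ell+2$ and small $|\nu|$, induction on $j$ gives
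\[
\|\partial_z^jv^{(i+1)}\|_{X_{j\eta}}\le\tfrac12\|\partial_z^jv^{(i)}\|_{X_{j\eta}}+C_j .
\]
So these norms are bounded uniformly in $i$, $z$ and $\nu$. For fixed $x$, the functions $v^{(i)}_x-v^0_x$ are then $O(\nu)$ in $C^{\ell+2}$, and they converge uniformly. By interpolation they converge in $C^{\ell+1}$.
\end{proof}

Let $\Phi(z)$ be the pair $(A_1,B_1)$ of the solution $v(z)$. By uniqueness, $\Phi$ is a bijection of $\C^2$, and $(A_x,B_x)=\Phi^x(z)$ for all $x\in\Z$. Uniqueness also gives $v(e^{i\Om s}z)(t)=v(z)(t+s)$, so $\Phi$ commutes with multiplication by $e^{i\Om s}$.

\subsection{Invariant curves}

We use Moser's small twist theorem \cite{Moser} in the following form, see also \cite{Ortega}.

\smallskip
\noindent\emph{There is an integer $\ell$ with the following property. For every smooth $\tau:[I_-,I_+]\to\R$ with nowhere vanishing derivative there is $\eps_0>0$ such that an injective map of the annulus $(\R/2\pi\Z)\times[I_-,I_+]$ into the cylinder, of the form
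\[
(\phi,I)\mapsto\big(\phi+\beta+\nu\tau(I)+\nu\varphi_1,\ I+\nu\varphi_2\big),\qquad\beta\in\R,\quad0<|\nu|\le\eps_0,
\]
has an invariant curve that is a graph over $\phi$, provided that $\|\varphi_1\|_{C^\ell}+\|\varphi_2\|_{C^\ell}\le\eps_0$ and that every non-contractible simple closed curve meets its image.}

\begin{lemma}\label{Lkam}
As $\nu\to0$, the amplitudes $(A_x,B_x)=\Phi^x(z)$ satisfy
\[
\sup_{|z|\le R'}\ \sup_{x\in\Z}\ \Big(\big||A_x|-|A_0|\big|+\big||B_x|-|B_0|\big|\Big)\to0 .
\]
\end{lemma}

\begin{proof}
Write $A=\sqrt{I_1}e^{i\alpha}$, $B=\sqrt{I_2}e^{i(\alpha+\phi)}$ and $I=I_1+I_2=|z|^2$. We work in the ball $|z|\le R'+3$. There, for small $\nu$, the cut-off is inactive in the equation at $x=1$.

\emph{Step 1: conservation laws.} Put $r_x=v_{x+1}-v_x$ and $P_x=r_x+\nu U'(r_x)$. The equation at $x=1$ is
\[
\ddot v_1+\om_0^2v_1+\nu V'(v_1)=P_1-P_0 .
\]
Define the energy current $J(z)=-\av{P_0\dot v_0}$ and the one-form $\vartheta=\av{P_0\,dv_0}$ on $\C^2$. Multiplying the equation by $\dot v_1$ and using $\av{P_0\dot r_0}=0$ gives $J\circ\Phi=J$. Multiplying it by $dv_1$ gives
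\[
\Phi^*\vartheta-\vartheta=d\,\big\langle-\tfrac12\dot v_1^2+\tfrac12\om_0^2v_1^2+\nu V(v_1)+\tfrac12r_0^2+\nu U(r_0)\big\rangle .
\]
Both $J$ and $\vartheta$ are invariant under shifts of $\alpha$, and $\vartheta(\partial_\alpha)=-J/\Om$. Evaluating them on the free wave and using Lemma \ref{Lcm}, we get
\begin{equation}\label{Jform}
\begin{split}
J&=2\Om\sin k\,(I_1-I_2)+O(\nu),\\
d\vartheta&=2\sin k\,\big(dI_2\wedge d(\alpha+\phi)-dI_1\wedge d\alpha\big)+O(\nu).
\end{split}
\end{equation}

\emph{Step 2: the map to first order.} Let $w$ be the $n$-th harmonic of $W_1(v^0(z))$. By \eqref{rec} and Lemma \ref{Lcm},
\[
\Phi(z)=\Big(e^{-ik}A+\frac{i\nu w}{2\sin k},\ e^{ik}B-\frac{i\nu w}{2\sin k}\Big)+O(\nu^2)\quad\text{in }C^{\ell+1}.
\]
We claim that the means over $(\alpha,\phi)$ of $w/(e^{-ik}A)$ and $w/(e^{ik}B)$ are $\partial_1h$ and $\partial_2h$.

To see this, let $r^0_x=v^0_{x+1}-v^0_x$ and $\mathcal E(z)=\av{V(v^0_0)+U(r^0_0)}$. The mean of $\mathcal E$ is $h$, so the mean of $\bar A\,\partial_{\bar A}\mathcal E$ is $I_1\partial_1h$. We have
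\begin{align*}
\bar A\,\partial_{\bar A}\mathcal E&=\bar A\,\big\langle e^{-i\Om t}\big[V'(v^0_0)+(e^{ik}-1)U'(r^0_0)\big]\big\rangle,\\
e^{ik}\bar Aw&=e^{ik}\bar A\,\big\langle e^{-i\Om t}\big[V'(v^0_1)+U'(r^0_0)-U'(r^0_1)\big]\big\rangle .
\end{align*}
The substitution $(A,B)\mapsto(e^{-ik}A,e^{ik}B)$ preserves means and shifts $x$ by one. Hence these two expressions have the same mean. The argument for $B$ is identical, and the claim follows.

Consequently, on compact subsets of $\{I_1,I_2>0\}$, the map $\Phi$ acts by
\begin{equation}\label{map}
\phi'=\phi+2k+\nu G_1+O(\nu^2),\qquad I'=I+\nu G_2+O(\nu^2).
\end{equation}
Here $G_1$ and $G_2$ are smooth functions of $(I_1,I_2,\phi)$. The mean of $G_2$ over $\phi$ is zero, because $\partial_1h$ and $\partial_2h$ are real. The mean of $G_1$ is
\begin{equation}\label{tau}
\tau(I_1,I_2)=-\frac{\partial_1h+\partial_2h}{2\sin k}.
\end{equation}

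For polynomial potentials of degree at most $p$, each monomial of $w$ has $l$ factors from $\{A,B\}$ and $l-1$ factors from $\{\bar A,\bar B\}$, with $2l\le p$. So $G_1$ and $G_2$ are trigonometric polynomials in $\phi$ of degree at most $p/2$. In all cases, (R2) therefore implies
\begin{equation}\label{nonres}
e^{2ikl}\ne1\quad\text{for every mode $e^{il\phi}$, $l\neq0$, that occurs in $G_1$ or $G_2$.}
\end{equation}

\emph{Step 3: barriers.} Fix $\eps\in(0,1)$. We show that, for small $\nu$,
\begin{equation}\label{barrier}
I(\Phi^xz)\le I(z)+\eps\qquad\text{for all }|z|\le R'+1,\ x\in\Z .
\end{equation}
Suppose that this fails along a sequence $\nu\to0$, with initial points $z_\nu\to z_*$. Let $j$ and $I_*\ge|j|$ be the values of $I_1-I_2$ and $I$ at $z_*$. The function $h$ is symmetric and analytic. By (R3) there is a compact interval $\mathcal J\subset(I_*,I_*+\eps)$ on which
\[
\tau_j(I):=\tau\big(\tfrac{I+j}2,\tfrac{I-j}2\big)
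\]
has non-vanishing derivative.

By \eqref{Jform} and the implicit function theorem, the part of the level set $\{J=J(z_\nu)\}$ with $I$ near $\mathcal J$ is a graph $I_1-I_2=j+o(1)$ over $(\alpha,\phi,I)$. The error is small in $C^{\ell+1}$ and does not depend on $\alpha$. So $\Phi$ induces an injective map of an annulus with coordinates $(\phi,I)$.

The form $\bar\vartheta=\vartheta+(J/\Om)\,d\alpha$ descends to this annulus, and $d\bar\vartheta=\sin k\,dI\wedge d\phi+o(1)$ is an area form. The increment of $\alpha$ under $\Phi$ is $-k+O(\nu)$, which is single valued. By Step 1, $\Phi^*\bar\vartheta-\bar\vartheta$ is exact. Hence the signed area between a non-contractible curve and its image is zero, and the two must meet.

Let $\eps_0$ be the constant of the twist theorem for $\tau_j$ on the middle third of $\mathcal J$. On the level $I_1-I_2=j$, approximate $G_1-\tau_j$ and $G_2$ within $\eps_0/4$ in $C^\ell$ by partial Fourier sums $S_1$ and $S_2$ in $\phi$. These have mean zero. By \eqref{nonres} there are smooth $Y_i$ with
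\[
Y_i(\phi+2k,I)-Y_i(\phi,I)=-S_i(\phi,I),\qquad i=1,2 .
\]
In the coordinates $(\phi+\nu Y_1,I+\nu Y_2)$ the map \eqref{map} has the form required by the twist theorem, with $\|\varphi_1\|_{C^\ell}+\|\varphi_2\|_{C^\ell}\le\eps_0/2+o(1)$. So for small $\nu$ it has an invariant curve in the middle third of $\mathcal J$.

The map is continuous and injective, and it changes $I$ by $O(\nu)$. It therefore preserves each side of this curve. The forward and backward orbits of $z_\nu$ stay in the level set of $J$ and move $I$ in steps of size $O(\nu)$, so they cannot cross the curve. This contradiction proves \eqref{barrier}.

\emph{Step 4.} By \eqref{barrier}, an orbit that starts in $|z|\le R'$ stays in $|z|\le R'+1$. Applying \eqref{barrier} at each of its points shows that $I$ varies by at most $\eps$ along it. By \eqref{Jform}, $I_1-I_2$ varies by $O(\nu)$. Since $\eps$ is arbitrary, the lemma follows.
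\end{proof}

\subsection{Estimates for the finite chain}

For later use we allow the force $s\cF$, where $0\le s\le s_1:=(1+\varrho)/(1-\varrho)$. Put $\sigma=|\tilde\cF(n)|/(2\sin k)$. In the rest of this section $O(\nu)$ and $o(1)$ refer to $\nu\to0$ with $R$ fixed. They are uniform in $N$, $x$, $s$ and the solution.

\begin{lemma}\label{Lap}
Let $q$ be a periodic solution with force $s\cF$ and $[q]\le R$. Put $p_+=|A_0|$ and $p_-=|B_{-1}|$. Then, with $C$ independent of $R$,
\begin{gather}
\|\Pi^\perp q_x\|_{H^1}\le Ce^{-\eta_0|x|}+O(\nu),\label{perp}\\
\begin{aligned}
(|A_x|,|B_x|)&=(p_+,\varrho p_+)+o(1),&&0\le x\le N,\\
(|A_x|,|B_x|)&=(\varrho p_-,p_-)+o(1),&&-N-1\le x\le-1,
\end{aligned}\label{flat}\\
|p_\pm-s\sigma|\le\varrho\,p_\mp+o(1).\label{match}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{perp} follows from \eqref{kernel}, since $[W(q)]\le C(R)$.

Let $x_0=\lfloor(N-1)/2\rfloor$. Let $v$ be the solution of \eqref{cut} in $X_\eta$ that has the same amplitudes as $q$ at $x_0$. On $\{0,\dots,N\}$ put
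\[
u=q-v,\qquad\|u\|_\star=\max_{0\le x\le N}e^{-\eta|x-x_0|}\|u_x\|_{H^1}.
\]
For $0<x<N$ we have $(\cL_\infty u)_x=f_x:=\nu(\cN_x(v)-\cN_x(q))$. Set $f_x=0$ elsewhere. Then $\|f\|_\star\le C|\nu|\,\|u\|_\star$.

The amplitudes of $u$ vanish at $x_0$, so \eqref{rec} gives $\|\Pi u\|_\star\le C\|f\|_\star$. By Lemma \ref{Lcm}, $\|\Pi^\perp u_x\|_{H^1}\le R+C|\nu|$. Extend $\Pi^\perp u$ by zero to $\Z$ and apply $\cL_\infty$. The result is $\Pi^\perp f$ plus terms supported in $\{-1,0,N,N+1\}$ and bounded in $H^{-1}$. By \eqref{kernel},
\[
\|\Pi^\perp u\|_\star\le C\|f\|_\star+Ce^{-\eta N/2}.
\]
For small $\nu$ these bounds give first $\|u\|_\star\le Ce^{-\eta N/2}$, and then $\|\Pi u\|_\star\le C|\nu|e^{-\eta N/2}$. Hence $\Pi u_x=O(\nu)$ for all $0\le x\le N$.

Lemma \ref{Lkam} now shows that the moduli $|A_x|$ and $|B_x|$ of $q$ are constant up to $o(1)$ for $0\le x<N$. By \eqref{rec} this extends to $x=N$, where $|B_N|=\varrho|A_N|$ by \eqref{bc}. The same argument applies on $\{-N,\dots,0\}$. This proves \eqref{flat}. Finally, \eqref{match} follows from \eqref{flat} and \eqref{rec} at $x=0$, where $f_0=s\tilde\cF(n)+O(\nu)$.
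\end{proof}

\subsection{Existence and work: proof of Theorem \ref{T4}(i) and (ii)}

From \eqref{match} we get
\begin{equation}\label{pbounds}
p_\pm\le\frac{s\sigma}{1-\varrho}+o(1),\qquad p_++p_-\ge\frac{2s\sigma}{1+\varrho}-o(1).
\end{equation}
By \eqref{perp}, \eqref{flat} and \eqref{pbounds} there is $R_0$, independent of $R$, such that for small $\nu$ the bound $[q]\le R$ implies $[q]\le R_0$. We may assume that $R>R_0$.

For fixed $N$, the map $q\mapsto\cL^{-1}(s\cF\delta_0-t\nu W(q))$ is compact on $(H^1)^{2N+1}$. For $t\in[0,1]$ and $s\in[0,s_1]$ it has no fixed point with $[q]=R$. For $t=s=0$ it is the zero map. Its Leray--Schauder fixed point index in the ball $[q]<R$ is therefore $1$ for all these $t$ and $s$. Taking $t=s=1$ proves (i).

Let $s=1$. Since $|\psi_x|^2+|\psi_{x+1}|^2\ge c(|A_x|^2+|B_x|^2)$, the bound $\tn q_0^2\ge cN$ follows from \eqref{flat} and \eqref{pbounds}.

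By \eqref{bc}, $|\psi_N|=|1+\mathfrak r||A_N|$ and $|\psi_{-N}|=|1+\mathfrak r||B_{-N-1}|$. Formula \eqref{refl} gives $\ga\Om|1+\mathfrak r|^2=(1-\varrho^2)\sin k$. So the harmonics $\pm n$ contribute
\[
2\ga\Om^2\big(|\psi_N|^2+|\psi_{-N}|^2\big)=2\Om\sin k\,(1-\varrho^2)(p_+^2+p_-^2)+o(1)
\]
to \eqref{work}. By \eqref{perp}, the other harmonics contribute a non-negative amount not exceeding $Ce^{-2\eta_0N}+o(1)$. By \eqref{pbounds}, $p_+^2+p_-^2$ lies between $2\sigma^2/(1+\varrho)^2$ and $2\sigma^2/(1-\varrho)^2$, up to $o(1)$. Since $4\Om\sigma^2\sin k=\cW_*$, this proves \eqref{ballistic}. \qed

\subsection{Loss of uniqueness: proof of Theorem \ref{T4}(iii)}

By (i) we may assume that $|\nu|N\ge1$. Since $U$ is even, the index computation above is also valid in the space of symmetric configurations $q_{-x}=q_x$.

We use two topological facts. First, by the Leray--Schauder continuation theorem \cite{Mawhin}, a non-zero index and the absence of fixed points on the boundary yield a continuum (a compact connected set) of solutions $(s,q)$ that meets both $s=0$ and $s=s_1$. Call this continuum of symmetric solutions $\mathcal C$. Second, suppose that a continuous real function on a metric continuum takes two values $u_1<u_2$. Then there is a subcontinuum on which its range is exactly $[u_1,u_2]$. This is a consequence of Whyburn's separation lemma \cite{Why}.

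For a symmetric solution, the equation at $x=0$ reads
\begin{equation}\label{source}
2i\sin k\,(A_0-B_0)=s\tilde\cF(n)+O(\nu).
\end{equation}
Write $p=|A_0|$. Then $|B_0|=\varrho p+o(1)$ by \eqref{flat}. So $p=o(1)$ at $s=0$, and $p\ge\sigma/(1-\varrho)-o(1)$ at $s=s_1$.

The function $T(p)=\tau(p^2,\varrho^2p^2)$, with $\tau$ as in \eqref{tau}, is analytic for $p>0$. We check that it is not constant. Let $c_l$ be the coefficient of $q^{2l}$ in the Taylor series of $V_k$. Near the origin $h=\sum c_lh_l$, where $h_l$ is a homogeneous polynomial of degree $l$ with positive coefficients. Thus $T(p)=-\sum_{l\ge1}c_ld_lp^{2l-2}$ with $d_l>0$. If $T$ were constant, then $c_l=0$ for $l\ge2$ and $h$ would be affine, contrary to (R3). We can therefore fix $p_1$ and $p_2$ with
\[
\frac\sigma{1+\varrho}<p_1<p_2<\frac\sigma{1-\varrho},\qquad T(p_1)\ne T(p_2).
\]
Choose a subcontinuum $\mathcal C'\subset\mathcal C$ on which $p$ has range $[p_1,p_2]$.

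On $\mathcal C'$ the amplitudes $A_x$ and $B_x$, $0\le x\le N$, are bounded away from zero by \eqref{flat}. Define real arguments $\phi_x$ of $B_x/A_x$ by $\phi_N=\arg\mathfrak r$ and the requirement $\phi_x-\phi_{x-1}=2k+O(\nu)$, see \eqref{rec}. They are continuous on $\mathcal C'$.

Let $0<x<N$. By \eqref{perp} and \eqref{rec}, at the sites $x-1$, $x$, $x+1$ the solution $q$ differs by $O(|\nu|+e^{-\eta_0x})$ from the free wave with the same amplitudes at $x-1$. The computation leading to \eqref{map}, together with \eqref{flat}, gives
\[
\phi_x-\phi_{x-1}=2k+\nu\Big[G_1(p^2,\varrho^2p^2,\phi_{x-1})+o(1)+O(e^{-\eta_0x})\Big].
\]
By \eqref{nonres}, the averages $L^{-1}\sum_{l<L}G_1(p^2,\varrho^2p^2,\phi+2kl)$ tend to $T(p)$ as $L\to\infty$, uniformly in $\phi$ and $p\in[p_1,p_2]$. On a block of $L$ consecutive sites, $\phi_x$ differs from a rigid rotation by $O(L\nu)$. Sum over such blocks, and let first $\nu\to0$ and then $L\to\infty$. Since $1/N\le|\nu|$, we obtain
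\[
\phi_0=\arg\mathfrak r-2kN-\nu N\big(T(p)+o(1)\big).
\]
Hence the range of $\phi_0$ on $\mathcal C'$ is an interval of length at least $c'|\nu|N$, where $c'=|T(p_1)-T(p_2)|/2$.

By \eqref{source}, $s\sigma=p\,|1-\varrho e^{i\phi_0}|+o(1)$ on $\mathcal C'$. By the choice of $p_1$ and $p_2$, for small $\nu$ we have $s<1$ where $\phi_0$ is an even multiple of $\pi$, and $s>1$ where it is an odd multiple. For each interval $[l\pi,(l+1)\pi]$ in the range of $\phi_0$, take a subcontinuum on which $\phi_0$ has exactly this range. It contains a point with $s=1$, and at that point $l\pi<\phi_0<(l+1)\pi$. Different values of $l$ give different solutions of \eqref{eq}.

We have found at least $c'|\nu|N/\pi-2$ solutions with $[q]\le R_0$, and by (i) there is at least one. The larger of these two numbers is at least $c'|\nu|N/(3\pi)$. \qed

\appendix

\section{Estimates for the Green's function}

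For real $\la$, $d(\la)$ is the distance from $\la^2$ to $[\om_0^2,\om_u^2]$. For $\Im\la<0$ put $d(\la)=(\Im\la)^2$. The weighted estimate below is proved by the method of Combes and Thomas \cite{CT}.

\begin{lemma}\label{LA}
For $N<\infty$ and $\ga>0$, the matrix $L_N(\la)$ is invertible whenever $\Im\la\le0$. For every $d_0>0$ there are $\eta_0\in(0,1]$ and $C$ such that the following hold for all $N\le\infty$, $\ga\geq0$ and $d(\la)\ge d_0$. If a positive weight $e$ satisfies $|\log(e_x/e_{x-1})|\le\eta_0$, then
\[
\|eL_N(\la)^{-1}e^{-1}\|\le2/d(\la).
\]
Moreover, for $x,y\in\Z_N$,
\[
|L_N(\la)^{-1}(x,y)|\le\frac{2e^{-\eta_0|x-y|}}{d(\la)},\qquad|L_N(\la)^{-1}(x,0)-L_\infty(\la)^{-1}(x,0)|\le Ce^{-\eta_0N}.
\]
\end{lemma}

\begin{proof}
For real $\la$ we have $|\Re(f,L_N(\la)f)|\ge d(\la)\|f\|^2$. For $\Im\la<0$,
\[
\Im\big[\la^{-1}(f,L_N(\la)f)\big]=\Im(\la^{-1})\,(f,(\om_0^2+D^*D)f)-\Im\la\,\|f\|^2+\ga(f,Ef),
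\]
and the right side is at least $|\Im\la|\,\|f\|^2$. In both cases $\|L_N(\la)^{-1}\|\le1/d(\la)$. If $\la\in\pm\cI$ and $L_N(\la)f=0$, the imaginary part of $(f,L_N(\la)f)$ gives $f_{\pm N}=0$. The three-term recursion then gives $f=0$.

Conjugation by $e$ changes only the off-diagonal entries of $L_N(\la)$, and the change has norm at most $2(e^{\eta_0}-1)$. Choose $\eta_0$ so that this is at most $d_0/2$. The Neumann series gives the weighted bound; for $N=\infty$ one first truncates the weight. The choice $e_x=e^{\eta_0|x-y|}$ gives the pointwise bound.

Finally, let $f$ equal $L_N(\la)^{-1}\delta_0$ on $|x|<N$ and zero elsewhere on $\Z$. Then $L_\infty(\la)f-\delta_0$ is supported in $|x|\in\{N-1,N\}$ and is $O(e^{-\eta_0N})$. Applying $L_\infty(\la)^{-1}$ proves the last estimate for $|x|<N$. For $|x|=N$ it follows from the pointwise bound.
\end{proof}

\end{document}
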